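\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the fixed numerator conjecture]{A short proof of the fixed numerator conjecture for Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entries of the positive integer solutions of $x^2+y^2+z^2=3xyz$ are the Markov numbers $m_{p/q}$, indexed by the fractions between zero and one. Aigner conjectured, and Rabideau and Schiffler proved, that $m_{p/q}$ increases with $q$ when $p$ is fixed.

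We give a short proof that works directly in the Markov tree. It rests on one inequality, which is read off from the solution of a linear recurrence of order two. We also recover the stronger statement of Rabideau and Schiffler in which $p$ and $q$ may have a common factor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the theorem of Rabideau and Schiffler \cite{RS} on the ordering of the Markov numbers.

\begin{definition}
A \emph{Markov triple} is a solution in positive integers of the \emph{Markov equation} $x^2+y^2+z^2=3xyz$. Its entries are \emph{Markov numbers}.
\end{definition}

Two binary trees provide the usual labels for these numbers, see \cite{A,Re}. The \emph{Markov tree} consists of Markov triples. Its root is $(1,5,2)$, and the left and right children of $(x,y,z)$ are
\begin{equation}\label{eq markov rule}
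(x,\;3xy-z,\;y)\qquad\text{and}\qquad (y,\;3yz-x,\;z).
\end{equation}
The \emph{Farey tree} consists of triples of fractions, called \emph{Farey triples}. Throughout, we add fractions as vectors, so that $\frac pq+\frac{p'}{q'}$ means $\frac{p+p'}{q+q'}$. The root is $\left(\frac01,\frac12,\frac11\right)$, and the left and right children of $(a,u,b)$ are
\begin{equation}\label{eq farey rule}
(a,\;a+u,\;u)\qquad\text{and}\qquad (u,\;u+b,\;b).
\end{equation}
Laying one tree on the other assigns a Markov number $m_{p/q}$ to each reduced fraction $p/q$ in $[0,1]$. The uniqueness conjecture of Frobenius \cite{Fr} predicts that these numbers are distinct. Aigner proposed the following step in that direction \cite[Conjecture 10.11]{A}.

\begin{conjecture}[Fixed numerator conjecture]\label{conj}
If $p<q<q'$ are positive integers and $p$ is relatively prime to both $q$ and $q'$, then $m_{p/q}<m_{p/q'}$.
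\end{conjecture}

\begin{example}
For the numerator $3$, the values at $q=4,5,7,8$ are $169$, $433$, $2897$, $7561$.
\end{example}

The result to be reproved is the following.

\begin{thm}[{\cite[Theorem 1.5]{RS}}]\label{mainthm}
Conjecture \ref{conj} is true.
\end{thm}

Rabideau and Schiffler deduce it from a statement about all pairs $p<q$, relatively prime or not \cite[Theorem 5.2]{RS}. We prove that statement too, in Theorem \ref{thm general}.

The known proofs are of two kinds. Those of the first kind pass to a combinatorial model of the Markov numbers. The original proof compares continuant polynomials. Lagisquet, Pelantov\'a, Tavenas and Vuillon \cite{LPTV} follow a matrix product while the corners of a lattice path are flipped. Lee, Li, Rabideau and Schiffler \cite{LLRS} use snake graphs and a Ptolemy inequality.

Those of the second kind concern relatively prime pairs and the quantity
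\[\ell(p/q)=\operatorname{arccosh}\left(\tfrac32\, m_{p/q}\right),\]
which was used by Zagier \cite{Z} and is half the length of a geodesic on the modular torus. McShane \cite{M} deduces the conjecture from the geometric fact, due to McShane and Rivin \cite{MR}, that $\ell$ extends to a strictly convex norm on the plane; see also Fock \cite{Fo} and Gaster \cite{G}. Hines \cite{H} studies this convexity by elementary means. He starts from the subadditivity of $\ell$, compares slopes along chains of Farey neighbors, and computes one-sided derivatives as limits along a linear recurrence. O'Sullivan \cite{O} gives a self-contained proof of convexity for a whole family of equations and derives the conjecture from it.

The work of Hines and O'Sullivan is the closest to ours, and the function $\ell$ and the recurrence that we use both appear in \cite{H}. Our simplification is that a single finite inequality can replace the whole study of convexity. The argument has two steps.

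Lemma \ref{lem key} is the inequality. It states that $\ell(a+ku)+\ell(b+ku)>(2k+1)\,\ell(u)$ for every Farey triple $(a,u,b)$ and every $k\ge0$. This is a special case of the convexity just mentioned, but it can be seen directly from the solution of the recurrence.

Theorem \ref{thm monotone} states that $\ell(p/q)/(p+q)$ decreases as $p/q$ goes from $0$ to $1$. By the lemma, this function has no interior local maximum along a row of the tree, and a symmetric sequence with that property decreases toward its middle. The conjecture follows in one line. No combinatorial model, geometry or limit is needed.

Section \ref{sect tree} records three properties of the trees, Section \ref{sect growth} carries out the two steps, and Section \ref{sect proof} proves the conjecture. Section \ref{sect general} treats pairs with a common factor and is not needed for Theorem \ref{mainthm}.

\section{Basic properties of the Farey tree}\label{sect tree}

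We start both trees one level earlier, at the roots $(1,2,1)$ and $\left(\frac01,\frac11,\frac10\right)$, and keep the rules \eqref{eq markov rule} and \eqref{eq farey rule}. The left children of the new roots are the old roots. Hence the numbers $m_{p/q}$ are unchanged on $[0,1]$, and they are now defined on $[0,\infty]$. We also write $m(u)$ for the Markov number of a fraction $u$.

\begin{definition}
The first \emph{row} is $\frac01,\frac11,\frac10$. Each further row is obtained from the previous one by inserting $a+b$ between every two consecutive entries $a,b$.
\end{definition}

The triples $(a,a+b,b)$ created in this way are the Farey triples below the root. This is the Stern--Brocot construction \cite[Section 4.5]{GKP}: each row is an increasing list of reduced fractions, and each positive rational number lies in all rows from some point on.

\begin{prop}\label{prop basic}
Let $(a,u,b)$ be a Farey triple.
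\begin{enumerate}
\item[(a)] The map $p/q\mapsto q/p$ reverses every row, and $m_{q/p}=m_{p/q}$.
\item[(b)] In any row containing $u$, the neighbors of $u$ are $a+ku$ and $b+ku$ for some $k\ge0$.
\item[(c)] In the two-sided sequence
\[\dots,\ m(a+2u),\ m(a+u),\ m(a),\ m(b),\ m(b+u),\ m(b+2u),\ \dots\]
the two neighbors of any term add up to $3m(u)$ times that term.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Both roots are symmetric, and reversing a triple interchanges the rules for the left and the right child.

(b) The neighbors are $a$ and $b$ in the row where $u$ first appears, and each later row adds $u$ to both.

(c) For the terms $m(a)$ and $m(b)$, this is \eqref{eq markov rule} at the triple $(a,u,b)$. For $k\ge1$, the tree contains the triples $(a+(k-1)u,\,a+ku,\,u)$ and $(u,\,b+ku,\,b+(k-1)u)$. The right child of the first gives the claim for $m(a+ku)$, and the left child of the second gives it for $m(b+ku)$.
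\end{proof}

\section{A theorem on the growth of Markov numbers}\label{sect growth}

\begin{definition}
For a reduced fraction $u=p/q$, define $\ell(u)>0$, $h(u)$ and $\varphi(u)$ by
\[2\cosh\ell(u)=3m(u),\qquad h(u)=p+q,\qquad \varphi(u)=\frac{\ell(u)}{h(u)}.\]
\end{definition}

\begin{lem}\label{lem key}
For every Farey triple $(a,u,b)$ and every integer $k\ge0$,
\begin{equation}\label{eq key}
\ell(a+ku)+\ell(b+ku)>(2k+1)\,\ell(u).
\end{equation}
\end{lem}

\begin{proof}
Let $\theta=\ell(u)$ and $t=3m(u)=e^\theta+e^{-\theta}$. For $j\ge0$, put $t_j=3m(b+ju)$ and $t_{-j-1}=3m(a+ju)$. Proposition \ref{prop basic}(c) says that $t_{j-1}+t_{j+1}=t\,t_j$ for all $j\in\mathbb Z$. Hence there are real numbers $\alpha,\beta$ with
\[t_j=\alpha e^{j\theta}+\beta e^{-j\theta}.\]
The Markov equation for $(m(a),m(u),m(b))$ reads $t_{-1}^2+t^2+t_0^2=t\,t_{-1}t_0$, so
\[t^2=t_{-1}(t\,t_0-t_{-1})-t_0^2=t_{-1}t_1-t_0^2=\alpha\beta\,(e^\theta-e^{-\theta})^2=\alpha\beta\,(t^2-4).\]
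Thus $\alpha\beta>1$. Since $\alpha+\beta=t_0>0$, we can write $\alpha=e^s$, and then $\beta>e^{-s}$. Therefore $t_j>2\cosh(s+j\theta)$ for all $j$. The cases $j=k$ and $j=-k-1$ give
\[\ell(b+ku)>s+k\theta\qquad\text{and}\qquad\ell(a+ku)>-s+(k+1)\theta.\]
The sum of these two inequalities is \eqref{eq key}.
\end{proof}

\begin{thm}\label{thm monotone}
The function $\varphi$ is strictly decreasing on $\mathbb Q\cap[0,1]$.
\end{thm}

\begin{proof}
Let $v,u,w$ be consecutive entries of a row. By Proposition \ref{prop basic}(b) and Lemma \ref{lem key}, there is a $k\ge 0$ such that $h(v)+h(w)=(2k+1)\,h(u)$ and $\ell(v)+\ell(w)>(2k+1)\,\ell(u)$. Dividing, we find
\begin{equation}\label{eq max}
\varphi(u)<\frac{\ell(v)+\ell(w)}{h(v)+h(w)}\le\max\{\varphi(v),\varphi(w)\}.
\end{equation}

Any two rationals in $[0,1]$ lie in a common row $u_0<u_1<\dots<u_{2r}$, where $u_r=\frac11$. Proposition \ref{prop basic}(a) gives $\varphi(u_{r-1})=\varphi(u_{r+1})$, so $\varphi(u_{r-1})>\varphi(u_r)$ by \eqref{eq max}. Whenever $i\geq1$ and $\varphi(u_i)>\varphi(u_{i+1})$, the inequality \eqref{eq max} forces $\varphi(u_{i-1})>\varphi(u_i)$. Hence $\varphi(u_0)>\varphi(u_1)>\dots>\varphi(u_r)$.
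\end{proof}

\begin{example}
The left half of the third row gives the following rounded values.
\[\begin{array}{c|ccccc}
u&0/1&1/3&1/2&2/3&1/1\\ \hline
m(u)&1&13&5&29&2\\
\varphi(u)&0.9624&0.9157&0.9012&0.8932&0.8814
\end{array}\]
\end{example}

\begin{remark}
Up to a change of variable, $\varphi$ is Fock's function \cite{Fo}, and the statement of Theorem \ref{thm monotone} is known. It is usually deduced from convexity and symmetry, as in \cite{SV}. The value $\alpha\beta=t^2/(t^2-4)$ occurs in \cite{H}, where it measures the jump of a derivative. That jump corresponds to the limit $k\to\infty$ in \eqref{eq key}, and subadditivity is the case $k=0$.
\end{remark}

\section{Proof of Conjecture \ref{conj}}\label{sect proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $p/q'<p/q$, Theorem \ref{thm monotone} gives
\[\ell(p/q)=(p+q)\,\varphi(p/q)<(p+q')\,\varphi(p/q')=\ell(p/q').\]
As $\cosh$ is increasing on the positive reals, $m_{p/q}<m_{p/q'}$.
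\end{proof}

\begin{remark}
Aigner's other two conjectures, proved in \cite{LPTV,LLRS,M}, follow as well. All fractions here are reduced and lie in $[0,1]$, and $i>0$. The fixed sum inequality $m_{p/q}<m_{(p-i)/(q+i)}$ is immediate from Theorem \ref{thm monotone}.

For the fixed denominator inequality $m_{p/q}<m_{(p+i)/q}$, consider $\psi(p/q)=\ell(p/q)/q$. It satisfies \eqref{eq max} on $[0,1]$ for the same reason as $\varphi$. The $n$-th row begins with $\frac01,\frac1n$. The numbers $d_n=3m_{1/n}-2\cosh(n\,\ell(0/1))$ satisfy $d_{n+1}=3d_n-d_{n-1}$ with $d_0=1$ and $d_1=3$, so they are positive. This means that $\psi(0/1)<\psi(1/n)$. Applying \eqref{eq max} from left to right shows that $\psi$ is strictly increasing on $[0,1]$, which gives the inequality.
\end{remark}

\section{Pairs with a common factor}\label{sect general}

In this section $p<q$ are arbitrary positive integers. We write $m_{p,q}$ for the number that \cite{RS} attaches to this pair, and we keep the notation $m_{p/q}$, $\ell(p/q)$, $\varphi(p/q)$ for the values at the reduced form of $p/q$.

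\subsection{Continued fractions of lattice paths}
Take the highest lattice path from $(0,0)$ to $(q,p)$ that never rises above the segment joining these points. For $1\le j\le p$, its $j$-th vertical step comes after a run of
\[k_j=\lceil jq/p\rceil-\lceil (j-1)q/p\rceil\]
horizontal steps. Note that $k_1\ge2$ and that every $k_j\ge1$. The number $m_{p,q}$ is defined as the number of perfect matchings of a snake graph lying on this path \cite[Section 4.1]{RS}.

To identify this number we quote two standard facts, which are also the starting point of \cite{RS}. First, by \c{C}anak\c{c}\i\ and Schiffler \cite{CS}, it is the numerator of the continued fraction of the snake graph. Written in terms of the runs, that continued fraction is
\begin{equation}\label{eq cf}
[\,2,\,1^{2k_1-4},\,2,2,\,1^{2k_2-2},\,2,2,\,\dots,\,2,2,\,1^{2k_p-2},\,2\,],
\end{equation}
where $1^n$ stands for $n$ entries equal to $1$. For $p=1$ it is $[2,1^{2q-4},2]$. Second, $m_{p,q}=m_{p/q}$ when $\gcd(p,q)=1$. This goes back to Frobenius \cite{Fr}; see also \cite{P,Re}.

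The numerator of $[c_1,\dots,c_n]$ is the upper left entry of the product of the matrices $\left(\begin{smallmatrix}c_i&1\\1&0\end{smallmatrix}\right)$. The pairs of entries $1,1$ and $2,2$ contribute the matrices
\[P=\begin{pmatrix}2&1\\1&1\end{pmatrix}\qquad\text{and}\qquad Q=\begin{pmatrix}5&2\\2&1\end{pmatrix}.\]
Let $W=P^{k_1-2}QP^{k_2-1}Q\cdots QP^{k_p-1}$, with $W=P^{q-2}$ if $p=1$, and let
\[C_{p,q}=PWQ=(P^{k_1-1}Q)\cdots(P^{k_p-1}Q).\]
The first row of $P$ and the second column of $Q$ both have the entries $2,1$, so \eqref{eq cf} gives
\begin{equation}\label{eq entry}
m_{p,q}=\begin{pmatrix}2&1\end{pmatrix}W\begin{pmatrix}2\\1\end{pmatrix}=(C_{p,q})_{12}.
\end{equation}

\subsection{A preparatory lemma}
The next formula is known, see \cite[Lemma 6.2]{LLRS} and \cite[Section 4]{G}. We include a proof, which uses the classical trace computation for Cohn matrices \cite{A,Re}.

\begin{lem}\label{lem sinh}
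For all positive integers $p<q$,
\[m_{p,q}=\tfrac23\,\coth\ell(p/q)\,\sinh\big((p+q)\,\varphi(p/q)\big).\]
\end{lem}

\begin{proof}
Suppose first that $\gcd(p,q)=1$. Then $\lceil jq/p\rceil+\lceil(p-j)q/p\rceil=q+1$ for $0<j<p$. If $p\ge2$, this gives $k_p=k_1-1$ and $k_{p+1-j}=k_j$ for $1<j<p$. So for every $p$, the product $W$ is a palindrome in symmetric matrices, and it has the form $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$. Since $QP=\left(\begin{smallmatrix}12&7\\5&3\end{smallmatrix}\right)$, equation \eqref{eq entry} yields
\[\tr C_{p,q}=\tr(WQP)=12x+12y+3z=3(4x+4y+z)=3m_{p/q}.\]

In general, let $g=\gcd(p,q)$, $C=C_{p/g,\,q/g}$ and $\theta=\ell(p/q)$. The sequence $k_j$ has period $p/g$, so $C_{p,q}=C^g$. We have $\det C=1$ and $\tr C=2\cosh\theta$. By the Cayley--Hamilton theorem, the entries $f_n=(C^n)_{12}$ satisfy $f_{n+1}=2\cosh(\theta)f_n-f_{n-1}$, with $f_0=0$ and $f_1=m_{p/q}=\frac23\cosh\theta$. Hence $f_g=\frac23\coth\theta\,\sinh(g\theta)$. Finally, $g\theta=(p+q)\,\varphi(p/q)$.
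\end{proof}

\subsection{Main result}
The following theorem contains \cite[Theorem 5.2]{RS}, which is the same inequality without the factor $2$.

\begin{thm}\label{thm general}
For all positive integers $p<q$, we have $m_{p,q+1}>2\,m_{p,q}$.
\end{thm}

\begin{proof}
Put $\Lambda=(p+q)\,\varphi(p/q)$ and $\Lambda'=(p+q+1)\,\varphi(p/(q+1))$. By Theorem \ref{thm monotone},
\[\Lambda'-\Lambda>\varphi(p/q)>\varphi(1/1)=\log(1+\sqrt2).\]
Since $\sinh(\Lambda+d)>e^d\sinh\Lambda$ for $d>0$, we get $\sinh\Lambda'>(1+\sqrt2)\sinh\Lambda$. Moreover, $m_{p/q}\ge2$ by \eqref{eq entry}, so $\cosh\ell(p/q)\ge3$ and $\coth\ell(p/q)\le3/\sqrt8$. The corresponding factor for $p/(q+1)$ is greater than $1$. Lemma \ref{lem sinh} now gives
\[\frac{m_{p,q+1}}{m_{p,q}}>\frac{\sqrt8}{3}\,(1+\sqrt2)=\frac{4+2\sqrt2}{3}>2.\qedhere\]
\end{proof}

\end{document}
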